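\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}[section]

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\sss}{\mathcal{S}}
\newcommand{\ttt}{\mathcal{T}}
\newcommand{\ddd}{\mathcal{D}}
\newcommand{\xxx}{\mathcal{X}}
\newcommand{\yyy}{\mathcal{Y}}
\newcommand{\ppp}{\mathcal{P}}
\newcommand{\qqq}{\mathcal{Q}}
\newcommand{\rrr}{\mathcal{R}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\bSS}{\mathbf{SS}}
\newcommand{\fNP}{\mathfrak{NP}}
\newcommand{\fSS}{\mathfrak{SS}}
\newcommand{\fSM}{\mathfrak{SM}}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\co}{co}
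\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{abstract}
We determine which of the classes of operators defined by the Bourgain $\ell_p$ and $c_0$ indices are operator ideals. For $\ell_1$ and $c_0$, the operators of index at most $\omega^\xi$ form a closed ideal for every $\xi>0$. For $1<p<\infty$, and for the local strictly singular index, they form an ideal exactly when $\xi$ is $1$, $2$, or a power of $\omega$ of uncountable cofinality. We also show that for $1<p<\infty$ and $0<\xi<\omega_1$, neither the operators preserving no $\ell_p^\xi$ spreading model nor the $\sss_\xi$-strictly singular operators are closed under addition. This answers questions of Beanland, Causey, Freeman and Wallis.
\end{abstract}

\title[Ideals determined by ordinal indices]{Operator ideals \\ determined by ordinal indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
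\thanks{2020 \textit{Mathematics Subject Classification}. Primary: 47L20; Secondary: 46B03, 05D10.}
\thanks{\textit{Key words}: operator ideals, Bourgain index, distortion, spreading models.}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bourgain \cite{Bo} measured how close a Banach space comes to containing $\ell_1$ by the order of a tree of finite $\ell_1$ sequences. Beanland, Causey, Freeman and Wallis \cite{BCFW} carried this idea over to operators. To an operator $A$ they attached an index $\NP_p(A)$, which measures the $\ell_p$ structure that $A$ preserves ($c_0$ structure if $p=\infty$), and an index $\bSS(A)$, which measures strict singularity. The classes $\fNP_p^\xi$ and $\fSS^\xi$, $\xi>0$, consist of the operators whose index is at most $\omega^\xi$. They have every property of a closed operator ideal, except possibly closure under addition.

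Closure under addition was proved in \cite{BCFW} for $\xi=1$, for $\fNP_1^\xi$ when $\xi$ is a power of $\omega$, and for $\fNP_\infty^\xi$ when $\xi$ is infinite. For $1<p<\infty$ the tool there is the estimate $\NP_p(A+B)\le\NP_p(A)\NP_p(B)$, which shows that $\bigcup_{\zeta<\xi}\fNP_p^\zeta$ is an ideal when $\xi>1$ is a power of $\omega$. Related estimates for spaces are due to Dodos \cite{D} and Causey \cite{C1}, and later work on these classes is described in \cite{BC}. Questions 9.1 and 9.2 of \cite{BCFW} ask which of the classes are ideals, and whether the product estimate is optimal.

Theorem \ref{main} gives the full classification. The classes $\fNP_1^\xi$ and $\fNP_\infty^\xi$ are ideals for every $\xi>0$. In particular, the Bourgain $\ell_1$ index of an infinite dimensional direct sum $X\oplus Y$ is the larger of the indices of $X$ and $Y$, and likewise for $c_0$. For $1<p<\infty$, the class $\fNP_p^\xi$ is an ideal if and only if $\xi\in\{1,2\}$ or $\xi$ is a power of $\omega$ of uncountable cofinality. The same is true of $\fSS^\xi$. The product estimate is attained at arbitrarily large ordinals (Corollary \ref{sharp}).

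There are also sequential classes, indexed by the Schreier families $\sss_\xi$. The class $\fSM_p^\xi$ of operators preserving no $\ell_p^\xi$ spreading model is an ideal for $p\in\{1,\infty\}$ \cite{BCFW}. The class $\sss\sss_\xi$ of $\sss_\xi$-strictly singular operators was introduced in \cite{ADST}. Odell and Teixeira \cite{OT} showed that $\sss\sss_1$ is not an ideal, and the higher order cases are recorded as open in \cite{BCFW}. We prove in Theorem \ref{sequential} that for $0<\xi<\omega_1$ and $1<p<\infty$, neither $\fSM_p^\xi$ nor $\sss\sss_\xi$ is an ideal.

The results for $\ell_1$ and $c_0$ come from a coloring theorem for sign patterns on trees. It is a transfinite relative of the independence arguments of Rosenthal \cite{R} and of Kerr and Li \cite{KL}. The case $\xi=2$ uses the stabilization principle of Odell, Rosenthal and Schlumprecht \cite{ORS}. The counterexamples rest on the distortion of $\ell_p$ by Odell and Schlumprecht \cite{OS}, whose ordinal complexity was estimated by Causey \cite[Section 7]{C1}. We need a form of distortion that acts at many scales at once, and we prove it in Section \ref{distortion} by adapting the entropy method of \cite{OS}.

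\section{Trees, orders, and combinatorial lemmas}

\subsection{Trees and indices}

All Banach spaces are real. A \emph{tree} is a set of finite sequences closed under initial segments, and a \emph{$B$-tree} is a tree with the empty sequence removed. For a tree $\ttt$ we write $\ttt(s)=\{t:s\cat t\in\ttt\}$. The derived trees $\ttt^\alpha$ are obtained by repeatedly deleting maximal members, and $o(\ttt)$ is the least $\alpha$ with $\ttt^\alpha=\varnothing$, or $\infty$ if there is none. We have $(\ttt^\alpha)^\beta=\ttt^{\alpha+\beta}$, and $s\in\ttt^\alpha$ if and only if $o(\ttt(s))>\alpha$. The order of a non-empty well-founded tree is a successor.

If $W$ is a subset of a well-founded $B$-tree, $o(W)$ denotes the least $\alpha$ for which there is a strictly decreasing map $W\to[0,\alpha)$. We use the following standard facts, in which $\eta\ge1$.
\begin{enumerate}[(O1)]
\item $o(W\cup W')\le o(W)\oplus o(W')$, where $\oplus$ is the natural sum. Hence the sets of order less than $\omega^\eta$ are closed under finite unions.
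\item A set of order at most $\omega^\eta h$, $h\in\nn$, can be partitioned into $h$ sets of order at most $\omega^\eta$.
\item If $o(W)\le\omega^\eta$ and $F\subset W$ is finite, then the nodes of $W$ comparable with some node of $F$ form a set of order less than $\omega^\eta$.
\end{enumerate}
For (O1), use the map $t\mapsto o(\{u\in W:u\succ t\})\oplus o(\{u\in W':u\succ t\})$. The other two follow from the definition and (O1).

Let $A:X\to Y$ be an operator and $K\ge1$. The tree $T_p(A,K)$ consists of the finite sequences $(x_i)$ in $X$ such that
\[
\Bigl\|\sum a_ix_i\Bigr\|\le\|a\|_p\le K\Bigl\|\sum a_iAx_i\Bigr\|\quad\text{for all scalars }a=(a_i).
\]
The tree $SS(A,K)$ consists of the normalized $K$-basic finite sequences on whose span $\|x\|\le K\|Ax\|$. Put $\NP_p(A)=\sup_Ko(T_p(A,K))$, $\bSS(A)=\sup_Ko(SS(A,K))$, and $\mathbf I_p(X)=\NP_p(I_X)$. Then $\fNP_p^\xi=\{A:\NP_p(A)\le\omega^\xi\}$ and $\fSS^\xi=\{A:\bSS(A)\le\omega^\xi\}$.

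We use the Schreier families $\sss_\xi$ of \cite{AA}, viewed as trees of increasing sequences. They are spreading and hereditary, and $o(\sss_\xi)=\omega^\xi+1$. A sequence $(x_n)$ is an \emph{$\ell_p^\xi$ spreading model} if the sequences $(x_n)_{n\in E}$, $E\in\sss_\xi$, are uniformly equivalent to $\ell_p$ bases. The class $\fSM_p^\xi$ consists of the operators that map no $\ell_p^\xi$ spreading model to another. An operator $A$ lies in $\sss\sss_\xi$ if for every normalized basic sequence $(x_n)$ and $\ee>0$ there are $E\in\sss_\xi$ and $x\in[x_n:n\in E]$ with $\|Ax\|<\ee\|x\|$.

\begin{proposition}[{\cite[Section 3]{BCFW}}]\label{known}
Let $\mathbf J$ be $\NP_p$ or $\bSS$, and let $\xi>0$.
\begin{enumerate}[(i)]
\item The class $\{A:\mathbf J(A)\le\omega^\xi\}$ contains the finite rank operators and is norm closed, and $\mathbf J(ABC)\le\mathbf J(B)$. For $\xi=1$ the class is an ideal.
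\item If $A$ has infinite rank, then $\mathbf J(A)$ is $\infty$ or $\omega^\zeta$ for some $\zeta>0$.
\item $\mathbf J(A+B)\le\mathbf J(A)\mathbf J(B)$ and $\NP_p(A)\le\bSS(A)$.
\end{enumerate}
\end{proposition}

\subsection{Coloring lemmas}

Let $E$ and $C$ be finite non-empty sets. A \emph{coloring} of a tree $\ttt$ assigns to each $s\in\ttt$ and each pattern $\ee\in\{0,1\}^{|s|}$ an element
\[
c(s,\ee)=(c_0(s,\ee),c_1(s,\ee),\dots,c_{|s|}(s,\ee))\in E\times C^{|s|}.
\]
Let $e\in E$ and $a=(a_0,a_1)\in C^2$. We say that $I\subset\{1,\dots,|s|\}$ is \emph{$(e,a)$-shattered in $s$} if every pattern in $\{0,1\}^I$ extends to a pattern $\ee$ with $c_0(s,\ee)=e$ and $c_i(s,\ee)=a_{\ee_i}$ for all $i\in I$. Subsets of such a set are again $(e,a)$-shattered. Hence the subsequences $s|_I$, with $s\in\ttt$ and $I$ being $(e,a)$-shattered in $s$, form a tree $\ttt_{e,a}$.

\begin{theorem}\label{shatter}
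If $\xi>0$ and $o(\ttt)>\omega^\xi$, then for every coloring of $\ttt$ there are $e$ and $a$ with $o(\ttt_{e,a})>\omega^\xi$.
\end{theorem}

\begin{proof}
For fixed $\xi$, the theorem implies a simultaneous version. Given finitely many colorings $c^k$ of $\ttt$, there are pairs $(e^k,a^k)$ such that the sequences $s|_I$, with $I$ being $(e^k,a^k)$-shattered in $s$ for $c^k$ for every $k$, form a tree of order greater than $\omega^\xi$. Indeed, suppose $c^1,\dots,c^{k-1}$ have been treated, and fix a representation $s|_I$ of each member of the resulting tree. Color this tree by extending patterns on $I$ by zeros, applying $c^k$, and keeping the colors indexed by $\{0\}\cup I$. Then apply the theorem again.

We argue by induction on $\xi$. Let $\xi=1$, fix $m\in\nn$, and put $L=m|C|^2$. Take a very long $s\in\ttt$. For $J=\{j_1<\dots<j_{2L}\}\subset\{1,\dots,|s|\}$, let $\ee^J$ be the indicator of $\{j_2,j_4,\dots,j_{2L}\}$, and color $J$ by $(c_0,c_{j_1},\dots,c_{j_{2L}})(s,\ee^J)$. Ramsey's theorem gives a large homogeneous set $H$, with color $(e,b_1,\dots,b_{2L})$, say. Some pair $a$ equals $(b_{2l-1},b_{2l})$ for $m$ values $l_1<\dots<l_m$ of $l$. Choose $I=\{i_1<\dots<i_m\}\subset H$ with at least $2L$ points of $H$ before, between, and after its elements. For $\ee'\in\{0,1\}^I$ there is $J\subset H$ in which each $i_r$ has position $2l_r-1+\ee'_{i_r}$. The patterns $\ee^J$ show that $I$ is $(e,a)$-shattered. One pair $(e,a)$ serves for infinitely many $m$, so $o(\ttt_{e,a})>\omega$.

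At a limit ordinal $\xi$, one pair $(e,a)$ serves for cofinally many smaller ordinals, and this suffices.

Now assume the theorem for some $\xi\ge1$. We prove the following by induction on $n\ge0$, for all trees, sets of colors, and colorings:
\begin{quote}
if $o(\ttt)>\omega^\xi n$, there are $e\in E$ and integers $n_a\ge0$, $a\in C^2$, with $\sum_an_a=n$ and $o(\ttt_{e,a})>\omega^\xi n_a$ for every $a$.
\end{quote}
Since some $n_a$ is at least $n/|C|^2$, this implies the theorem for $\xi+1$. For $n=0$ take $e=c_0(\varnothing,\varnothing)$.

Suppose $o(\ttt)>\omega^\xi(n+1)$ and put $\mathcal U=\ttt^{\omega^\xi}$, so that $o(\mathcal U)>\omega^\xi n$. Fix $s\in\mathcal U$. Each $u\in\{0,1\}^{|s|}$ defines a coloring of $\ttt(s)$ as follows. The zeroth color of $(t,\ee)$ is the list of the first $|s|+1$ entries of $c(s\cat t,u\cat\ee)$, and the other colors are the last $|t|$ entries. Apply the simultaneous version to these $2^{|s|}$ colorings. We obtain $c'(s,u)\in E\times C^{|s|}$, $b(s,u)\in C^2$, and a tree $\mathcal V_s$ of order greater than $\omega^\xi$. Each member of $\mathcal V_s$ has the form $t|_J$, where $t\in\ttt(s)$ and, for every $u$, the set $J$ is $(c'(s,u),b(s,u))$-shattered in $t$ for the $u$th coloring.

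Color $\mathcal U$ by $c'$, with $b(s,u)$ adjoined to the zeroth color. The inductive hypothesis gives $(e,b)$ and integers $n_a$ with sum $n$. Let $I$ be $((e,b),a)$-shattered in $s\in\mathcal U$, and let $t|_J\in\mathcal V_s$ be as above. Then $I$ is $(e,a)$-shattered in $s\cat t$ for $c$. If $a=b$, so is $I\cup(|s|+J)$. Therefore
\[
\mathcal U_{(e,b),a}\subset\ttt_{e,a}\ \text{ for all }a,\qquad \mathcal U_{(e,b),b}\subset(\ttt_{e,b})^{\omega^\xi}.
\]
Replacing $n_b$ by $n_b+1$ completes the induction.
\end{proof}

The next statement is a version of a lemma of K.~Ball; see \cite{BT}.

\begin{lemma}\label{ball}
Let $a=(a_{ij})$ be a non-negative square matrix with zero diagonal and row sums at most $1$. For every $k$ the indices can be divided into $k$ classes so that $\sum_{j\sim i}a_{ij}\le3/k$ for all $i$, where $j\sim i$ means that $i$ and $j$ lie in the same class.
\end{lemma}

\begin{proof}
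The row vector $\gamma=\sum_{m\ge0}2^{-m}(1,\dots,1)a^m$ is positive and satisfies $\gamma a\le2\gamma$. Choose the classes to minimize $\sum_{i\sim j}\gamma_ia_{ij}$. Moving one index $i$ to another class cannot lower this sum, so
\[
\sum_{j\sim i}(\gamma_ia_{ij}+\gamma_ja_{ji})\le\frac1k\sum_j(\gamma_ia_{ij}+\gamma_ja_{ji})\le\frac{3\gamma_i}k.\qedhere
\]
\end{proof}

Fix $p$. A \emph{combination} of $s=(x_i)$ is a vector $\sum a_ix_i$ with $\|a\|_p=1$, and $\co_p(s)$ is the set of these. A \emph{block} of $s$ is a sequence of combinations of successive segments of $s$. Let $\ddd$ be a tree containing all blocks of its members. A set $Q$ of vectors is \emph{$\gamma$-large for $\ddd$} if every tree $\xxx\subset\ddd$ with $o(\xxx)>\gamma$ has a member with a combination in $Q$. The following blocking principle goes back to \cite{JO,C1}.

\begin{lemma}\label{block}
Suppose $Q_\sigma$ is $\gamma$-large for $\ddd$ for every finite sequence $\sigma$ of vectors. Let $\xxx\subset\ddd$ be a tree with $o(\xxx)>\gamma\alpha$. Let $\yyy$ be the tree of blocks $(y_i)$ of members of $\xxx$ such that $y_i\in Q_{(y_1,\dots,y_{i-1})}$ for all $i$. Then $o(\yyy)>\alpha$.
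\end{lemma}

\begin{proof}
We show by induction on $\alpha$ that if $\sigma\in\yyy$ is a block of $s\in\xxx^{\gamma\alpha}$, then $\sigma\in\yyy^\alpha$. Only the successor step needs proof. If $s\in\xxx^{\gamma\alpha+\gamma}$, then $\xxx^{\gamma\alpha}(s)$ is a subtree of $\ddd$ of order greater than $\gamma$. Some member $t$ of it has a combination $y\in Q_\sigma$. Then $\sigma\cat(y)\in\yyy$ is a block of $s\cat t\in\xxx^{\gamma\alpha}$, so $\sigma\in\yyy^{\alpha+1}$.
\end{proof}

In particular, in a tree of order greater than $\gamma m$ we can choose a block of length $m$ recursively, taking each term from a $\gamma$-large set that depends on the earlier choices.

\section{The Bourgain index of a sum}

The main result of the paper is the following.

\begin{theorem}\label{main}
Let $\xi>0$ be an ordinal.
\begin{enumerate}[(i)]
\item $\fNP_1^\xi$ and $\fNP_\infty^\xi$ are closed operator ideals.
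\item For $1<p<\infty$, $\fNP_p^\xi$ is an operator ideal if and only if $\xi\in\{1,2\}$ or $\xi$ is a power of $\omega$ of uncountable cofinality.
\item $\fSS^\xi$ is an operator ideal for exactly the ordinals listed in (ii).
\end{enumerate}
\end{theorem}

By Proposition \ref{known}, only closure under addition is in question. This section treats (i) and the case $\xi=2$. The proof is completed in Section \ref{examples}.

\subsection{The $\ell_1$ and $c_0$ indices}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $p\in\{1,\infty\}$, let $A,B:X\to Y$, and suppose that $\ttt=T_p(A+B,K)$ has order greater than $\omega^\xi$. We show that $T_p(A,4K)$ or $T_p(B,4K)$ does too. The zeroth color will be constant.

Let $p=1$. For $s=(x_i)\in\ttt$ and a pattern $\ee$, the Hahn--Banach theorem gives $y^*_{s,\ee}\in B_{Y^*}$ with $y^*_{s,\ee}((A+B)x_i)=(-1)^{\ee_i}/K$ for all $i$. Let $C$ be a finite $\frac1{4K}$-net in $[-\|A\|,\|A\|]$, and let $c_i(s,\ee)\in C$ be within $\frac1{4K}$ of $y^*_{s,\ee}(Ax_i)$. Take $e$ and $a$ from Theorem \ref{shatter}.

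Let $I$ be $(e,a)$-shattered in $s$, and let $(\sigma_i)_{i\in I}$ be signs. Extend the pattern on $I$ given by $(-1)^{\ee_i}=\sigma_i$, and also the opposite pattern, as in the definition of shattering. The difference $f$ of the two corresponding functionals has $\|f\|\le2$ and satisfies
\[
\sigma_if((A+B)x_i)=\frac2K,\qquad|\sigma_if(Ax_i)-(a_0-a_1)|\le\frac1{2K}\qquad(i\in I).
\]
If $a_0-a_1\ge1/K$, then $\sigma_if(Ax_i)\ge\frac1{2K}$ for $i\in I$, and so $\ttt_{e,a}\subset T_1(A,4K)$. Otherwise $\sigma_if(Bx_i)\ge\frac1{2K}$, and $\ttt_{e,a}\subset T_1(B,4K)$.

Let $p=\infty$. Put $\Lambda=\max\{\|A\|,\|B\|\}$ and fix an integer $k\ge12K\Lambda$. For $s=(x_i)\in\ttt$ choose $R_i\in\{A,B\}$ and $y_i^*\in B_{Y^*}$ with $y_i^*(R_ix_i)\ge\frac1{2K}$. The upper $c_0$ estimate gives $\sum_j|y_i^*(R_ix_j)|\le\Lambda$. By Lemma \ref{ball}, the indices split into $k$ classes so that
\[
\sum_{j\sim i,\ j\ne i}|y_i^*(R_ix_j)|\le\frac1{4K}\quad\text{for every }i.
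\]
Let $c_i(s,\ee)$ record $R_i$ and the class of $i$, regardless of $\ee$. Theorem \ref{shatter} gives $R\in\{A,B\}$ and a tree of order greater than $\omega^\xi$ consisting of sequences $s|_I$, where $I$ lies in one class and $R_i=R$ on $I$. Testing with $y_i^*$ at an index where $|\lambda_i|$ is largest gives $\|\sum_{j\in I}\lambda_jRx_j\|\ge\frac1{4K}\max_j|\lambda_j|$. So this tree lies in $T_\infty(R,4K)$.
\end{proof}

\begin{corollary}
Let $p\in\{1,\infty\}$. If $A$ and $B$ are not both of finite rank, then $\NP_p(A+B)\le\max\{\NP_p(A),\NP_p(B)\}$. If $X\oplus Y$ is infinite dimensional, then $\mathbf I_p(X\oplus Y)=\max\{\mathbf I_p(X),\mathbf I_p(Y)\}$.
\end{corollary}

\begin{proof}
The first statement follows from Proposition \ref{known}(ii). For the second, $I_{X\oplus Y}$ is a sum of two operators that factor through $I_X$ and $I_Y$, and both of these identities factor through $I_{X\oplus Y}$.
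\end{proof}

\subsection{Index at most $\omega^2$}

We use the Second Stabilization Principle of \cite{ORS}.

\begin{theorem}[\cite{ORS}]\label{ors}
For all $C,\ee>0$ and $k\in\nn$ there is $n$ with the following property. If $F$ has a basis of length $n$ with basis constant at most $C$, and $f:F\to\mathbb R$ is $C$-Lipschitz, then there is a block basis of length $k$ such that $f$ oscillates by less than $\ee$ on the unit sphere of its span.
\end{theorem}

Fix $1<p<\infty$. A \emph{row} is a non-empty finite sequence in $X$ that is $1$-dominated by the $\ell_p$ basis. A set $\ppp$ of $n$-tuples of finite sequences is \emph{full} if
\[
\forall k_1\ \exists s_1\ \cdots\ \forall k_n\ \exists s_n:\quad(s_1,\dots,s_n)\in\ppp\ \text{ and }\ |s_j|\ge k_j\text{ for all }j.
\]
A tree has order greater than $\omega n$ exactly when the $n$-tuples whose concatenation lies in the tree form a full set. A \emph{refinement} of a tuple of rows replaces each row by a non-empty block of it. A \emph{selection} from $\ppp$ is a tuple $(v_j)$ with $v_j\in\co_p(s_j)$ for some $(s_j)\in\ppp$. The next lemma is modeled on \cite[Theorem 6]{ORS}.

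\begin{lemma}\label{stab}
Let $\ppp$ be a full set of $n$-tuples of rows, let $\phi:X^n\to\ell_\infty^d$ be Lipschitz, and let $\ee>0$. There is a full set $\qqq$ of refinements of members of $\ppp$ such that $\phi$ oscillates by at most $\ee$ on the selections from $\qqq$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. We may assume that $\phi$ is $1$-Lipschitz. Given $k$, choose a long first row $s=(x_i)$ whose set of continuations in $\ppp$ is full. Apply the inductive hypothesis to the function $(\phi(v,\cdot))_v$, where $v$ runs over a finite $\ee$-net in $\co_p(s)$. We obtain a full set $\qqq_s$ of $(n-1)$-tuples on whose selections each $\phi(v,\cdot)$, $v\in\co_p(s)$, oscillates by at most $3\ee$.

Fix one selection $\bar v$ from $\qqq_s$. Apply Theorem \ref{ors} to each coordinate of the $1$-Lipschitz function $a\mapsto\phi(\sum a_ix_i,\bar v)$ on $\ell_p^{|s|}$. If $|s|$ was large enough in terms of $k,d,\ee$, we obtain a block $s'$ of $s$, of length $k$, such that $\phi(\cdot,\bar v)$ oscillates by at most $\ee$ on $\co_p(s')$. Thus $\phi$ is within $4\ee$ of a point $\phi_k$ on the selections from $\{s'\}\times\qqq_s$. The points $\phi_k$ are bounded, so infinitely many of them lie within $\ee$ of each other. The union of the corresponding sets $\{s'\}\times\qqq_s$ is full, and the oscillation on its selections is at most $9\ee$. As $\ee$ is arbitrary, we are done.
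\end{proof}

\begin{proposition}\label{two}
The classes $\fNP_p^2$, $1<p<\infty$, and $\fSS^2$ are closed under addition.
\end{proposition}

\begin{proof}
Let $\ttt$ be $T_p(A+B,K)$ or $SS(A+B,K)$, and suppose $o(\ttt)>\omega^2$. For each $n$, the $n$-tuples of non-empty sequences whose concatenation lies in $\ttt$ form a full set. In the first case call this set $\ppp_n$. In the second case put $p=2$, and use Dvoretzky's theorem to replace each sequence of a tuple by a sequence $(x_i)$ in its span with $\frac12\|a\|_2\le\|\sum a_ix_i\|\le\|a\|_2$. The new sequences can be arbitrarily long, so we again obtain a full set $\ppp_n$ of tuples of rows.

There is $C\ge1$, independent of $n$, such that each selection $(v_j)$ from $\ppp_n$ is $C$-basic, has $\|v_j\|\ge1/C$, and satisfies $\|(A+B)v\|\ge\|v\|/C$ on its span. In the first case we may also assume $\|\sum\lambda_jv_j\|\ge\|\lambda\|_p/C$.

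Fix $m$, and take $n$ from Theorem \ref{ors} for the parameters $\max\{C,\|A\|\}$, $\frac1{4C}$ and $m$. Apply Lemma \ref{stab} to the functions $\|R\sum\lambda_jv_j\|$, where $R\in\{I_X,A,B\}$ and $\lambda$ runs over a fine net in the sphere of $\ell_\infty^n$. Since $\|\lambda\|_\infty\le2C^2\|\sum\lambda_jv_j\|$, we obtain a full set $\qqq$ and a selection $(e_j)$ from it such that
\begin{equation}\label{close}
\Bigl|\,\bigl\|R\textstyle\sum\lambda_jv_j\bigr\|-\bigl\|R\sum\lambda_je_j\bigr\|\,\Bigr|\le\dfrac1{8C}\bigl\|\sum\lambda_je_j\bigr\|
\end{equation}
for these three operators, all $\lambda$, and all selections $(v_j)$ from $\qqq$.

Apply Theorem \ref{ors} to $\|A\,\cdot\|$ on $[e_j]$. We get vectors $u_l=\sum_{j\in J_l}\lambda_je_j$, $l\le m$, where $J_1<\dots<J_m$ partition $\{1,\dots,n\}$ and $\sum_{j\in J_l}|\lambda_j|^p=1$. On their span either $\|Au\|\ge\|u\|/4C$ throughout, or $\|Au\|\le\|u\|/2C$ throughout. So for one $R\in\{A,B\}$ we have $\|Ru\|\ge\|u\|/4C$ on $[u_l]$.

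Given $k_1$, use the fullness of $\qqq$ to choose rows $(x_i^j)_i$, $j\in J_1$, of length at least $k_1$. Put
\[
y_i^1=\sum_{j\in J_1}\lambda_jx_i^j\qquad(i\le k_1).
\]
Given $k_2$, continue with the rows indexed by $J_2$ to define $(y_i^2)_{i\le k_2}$, and so on. For scalars $c=(c_i^l)$, the vector $y=\sum_{l,i}c_i^ly_i^l$ equals $\sum_l\|c^l\|_p\sum_{j\in J_l}\lambda_jv_j$ for some selection $(v_j)$ from $\qqq$. With $u=\sum_l\|c^l\|_pu_l$, \eqref{close} gives
\[
\tfrac78\|u\|\le\|y\|\le\tfrac98\|u\|,\qquad\|Ry\|\ge\|u\|/8C.
\]
In the first case $\|y\|\le\|c\|_p\le C\|u\|$, so the concatenation of the sequences $(y_i^l)_i$ lies in $T_p(R,8C^2)$. In the second case, truncating $c$ replaces $u$ by a convex combination of two of its partial sums. Hence the concatenation is $2C$-basic, and after normalization it lies in $SS(R,9C)$. In either case this tree has order greater than $\omega m$. The same $R$ occurs for infinitely many $m$, and the order of its tree is then greater than $\omega^2$.
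\end{proof}

\section{Distortion at many scales}\label{distortion}

The norms below are variants of Schlumprecht's norm \cite{S}, and rapidly increasing sequences come from \cite{S,GM}. Lemmas \ref{good} and \ref{overlap} follow the method of \cite{OS}. We give full proofs because we need to control the number of vectors used at each step.

For $m\ge2$ put $\theta_{m,l}=(m+\log_2l)^{-1}$. The usual iteration gives a $1$-unconditional norm $\|\cdot\|_{(m)}\le\|\cdot\|_1$ on $c_{00}$ satisfying
\[
\|x\|_{(m)}=\max\Bigl\{\|x\|_\infty,\ \sup_l\theta_{m,l}|x|_{m,l}\Bigr\},\qquad|x|_{m,l}=\sup\sum_i\|E_ix\|_{(m)},
\]
where the last supremum is over at most $l$ successive intervals $E_i$. Products of vectors are taken pointwise.

Let $N\ge2$. A probability vector $w\in c_{00}$ is \emph{$N$-good} if for each $2\le m\le N$ there are $z,f\ge0$, supported in $\supp w$, with
\[
\|z\|_{(m)}\le1,\qquad|z|_{m,N}\le2,\qquad\|f\|_{(m)}^*\le1,\qquad\|(w-2fz)^+\|_1\le1/N.
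\]

\begin{lemma}\label{good}
For each $N\ge2$ there is $M(N)$ such that any $M(N)$ successive probability vectors have an $N$-good convex combination.
\end{lemma}

\begin{proof}
Fix $m$ for the moment. For a probability vector $w$, let $H(w)$ be the maximum of $\sum_{i\in\supp w}w(i)\log v(i)$ over $v\ge0$ with $\|v\|_{(m)}\le1$. It is attained at some $v_w$ with the same support as $w$. Put $f_w=w/v_w$ on this support, and $f_w=0$ elsewhere. Differentiating along the segment from $v_w$ to any other non-negative vector of the unit ball shows that $\|f_w\|_{(m)}^*\le1$.

Suppose $w$ is the average of successive probability vectors $w_1,\dots,w_l$. Put $z=\frac1l\sum_rv_{w_r}$ and define the \emph{defect}
\[
\Delta=H(w)-\frac1l\sum_rH(w_r)+\log l=\sum_iw(i)\log\frac{v_w(i)}{z(i)}.
\]
Since $\|z\|_{(m)}\le1$, we have $\Delta\ge0$. Let $\lambda_r$ be the norm of the restriction of $v_w$ to $\supp w_r$. Then $\sum_r\lambda_r\le\theta_{m,l}^{-1}$ and $H(w)\le\frac1l\sum_r(H(w_r)+\log\lambda_r)$. By concavity of the logarithm, $\Delta\le\log(m+\log_2l)$.

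Now take $N^L$ successive probability vectors, and average them in consecutive groups of $N$, in $L$ stages. The mean defects of the stages add up to the defect of the overall average with respect to the original $N^L$ vectors. Sum over $2\le m\le N$. We find a group whose defects for these $m$ have sum at most $L^{-1}N\log(N+L\log_2N)$. Choose $L$, depending only on $N$, so that this is at most $\frac1{6N}$.

Let $w$ be the average of that group, fix $m\le N$, and define $z$ as above. At most $2N$ pairs consisting of one of $N$ successive intervals and one of the $N$ vectors $v_{w_r}$ can meet, so $|z|_{m,N}\le2$. Put $\rho=z/v_w$ on $\supp w$. Then $\sum w\rho=\sum f_wz\le1$, and hence $\sum w(\rho-1-\log\rho)\le\Delta\le\frac1{6N}$. The function $\rho-1-\log\rho$ is non-negative, and it exceeds $1/6$ where $\rho<1/2$. Thus $\{\rho<1/2\}$ has $w$-measure at most $1/N$. Off this set, $w\le2w\rho=2f_wz$.
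\end{proof}

A finite sequence of pairs $(w_r,N_r)$ is \emph{rapidly increasing} if the $w_r$ are successive, $w_r$ is $N_r$-good, and $\log_2N_{r+1}\ge\max\supp w_r$. Subsequences inherit this property.

\begin{lemma}\label{overlap}
Let $2\le n\le m$. Let $(w_r,N_r)$ and $(w_r',N_r')$ be rapidly increasing sequences of lengths at most $n$ and at most $m$, respectively, with all $N_r,N_r'\ge m$. If $w=\frac1n\sum w_r$ and $w'=\frac1m\sum w_r'$, then $\|\min(w,w')\|_1\le8\sqrt{n/m}$.
\end{lemma}

\begin{proof}
Let $z_r,f_r$ and $z_r',f_r'$ witness goodness for the norm $\|\cdot\|_{(m)}$. We first claim that $\|\sum z_r'\|_{(m)}\le4$. The supremum norm is at most $1$. Fix $l$, and let $r_0$ be the last $r$ with $N_r'<l$, or $r_0=0$ if there is none. Each $r>r_0$ has $\theta_{m,l}|z_r'|_{m,l}\le2/m$, so these terms contribute at most $2$ in all. The term $r_0$ contributes at most $1$. The earlier terms contribute at most $\theta_{m,l}\max\supp w_{r_0-1}'\le\theta_{m,l}\log_2l\le1$. This proves the claim.

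Put $f=\sum f_r$, $z=\frac1n\sum z_r$, $f'=\sum f_r'$ and $z'=\frac1m\sum z_r'$. The claim gives $\sum fz'\le4n/m$. Since $\sum f'z_r\le|z_r|_{m,m}\le2$ for each $r$, we also have $\sum f'z\le2$. Pointwise,
\[
\min(w,w')\le(w-2fz)^++(w'-2f'z')^++2\sqrt{(fz')(f'z)}.
\]
By the Cauchy--Schwarz inequality, $\|\min(w,w')\|_1\le2/m+2\sqrt{8n/m}\le8\sqrt{n/m}$.
\end{proof}

For the rest of the paper fix $1<p<\infty$, with conjugate exponent $q$. Choose integers $2\le n_1<n_2<\cdots$ so that
\begin{equation}\label{growth}
n_j^{1/p}\ge(2j+3)2^j,\qquad\sum_{j<j'}2^{(j+1)q}\,2^{(j'+1)(p+q)}\cdot8\sqrt{n_j/n_{j'}}\le\frac12.
\end{equation}

\begin{lemma}\label{split}
For $j\in\nn$, let $\rrr_j$ be a set of non-negative functions in the unit ball of $\ell_1(\Omega)$. Suppose that $\|\min(u,u')\|_1\le8\sqrt{n_j/n_{j'}}$ whenever $u\in\rrr_j$, $u'\in\rrr_{j'}$ and $j<j'$. Then there are lattice seminorms $\rho_0,\rho_1$ on $c_{00}(\Omega)$ such that
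\begin{enumerate}[(i)]
\item $\max\{\rho_0(x),\rho_1(x)\}\le\|x\|_p\le2(\rho_0(x)+\rho_1(x))$,
\item $\rho_i(x)\le2^{-j}$ whenever $|x|^p\in\rrr_j$ and $j\equiv i\pmod2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal F_i$ be the set of $f\ge0$ with $\|f\|_q\le1$ such that $\sum fu^{1/p}\le2^{-j}$ for all $j\equiv i$ and $u\in\rrr_j$. Put $\rho_i(x)=\sup_{f\in\mathcal F_i}\sum f|x|$. Only the second inequality in (i) needs proof. Let $\|x\|_p=1$, and regard $\mu=|x|^p$ as a probability measure.

Fix $j$ and start with $S=\supp x$. As long as some $u\in\rrr_j$ has $\sum_S\mu^{1/q}u^{1/p}>2^{-j}$, remove from $S$ the set $S'=\{t\in S:u(t)\ge2^{-(j+1)p}\mu(t)\}$. The part of the sum outside $S'$ is at most $2^{-j-1}$, so H\"older's inequality gives $\mu(S')>2^{-(j+1)q}$. The process therefore stops after at most $2^{(j+1)q}$ steps. Let $G_j$ be the union of the removed sets.

If $j<j'$, then on the intersection of a set removed for $j$ and a set removed for $j'$ we have $\mu\le2^{(j'+1)p}\min(u,u')$, for some $u\in\rrr_j$ and $u'\in\rrr_{j'}$. By \eqref{growth}, $\sum_{j<j'}\mu(G_j\cap G_{j'})\le1/2$. Put $S_i=\supp x\setminus\bigcup_{j\equiv i}G_j$. Then $\mu(S_0\cup S_1)\ge1/2$. Moreover $\mu^{1/q}1_{S_i}\in\mathcal F_i$, so $\rho_i(x)\ge\mu(S_i)$.
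\end{proof}

\section{Classes which are not ideals}\label{examples}

The goal of this section is the following theorem.

\begin{theorem}\label{counter}
Let $1<p<\infty$. In each case below there are a set $\Gamma$, a Banach space $Y$, and operators $A_0,A_1:\ell_p(\Gamma)\to Y$ with the stated properties.
\begin{enumerate}[(i)]
\item If $\xi\ge3$ is a successor or a limit of countable cofinality, then $A_0,A_1\in\fNP_p^\xi$ and $A_0+A_1\notin\fNP_p^\xi$.
\item If $\beta=\omega^\zeta$ and $\eta=\beta\tau$, with $\zeta,\tau>0$, then $A_0,A_1\in\fNP_p^{\eta+1}$ and $A_0+A_1\notin\fNP_p^{\eta+\beta}$.
\end{enumerate}
\end{theorem}

\subsection{The operators}

A \emph{frame} consists of a set $\Gamma$, a well-founded $B$-tree $T$, a \emph{depth} $d:\Gamma\to\nn$, a \emph{label} $\kappa:T\to\nn$, and a finite-to-one map $g:T\to\Gamma$ such that $d\circ g$ is strictly increasing along chains. In this section we will take $\Gamma=T$, $g$ the identity, and $d(t)=|t|$. The extra generality is for Section \ref{seq}.

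For $x\in c_{00}(\Gamma)$ and $W\subset T$, put
\[
\hat x=x\circ g\in c_{00}(T),\qquad\br{x}_W=\sup\{\|\hat x1_b\|_p:b\subset W\text{ a chain}\}\le\|x\|_p.
\]
Let $T_{\le D}=\{t:d(g(t))\le D\}$, a set of finite order.

Let $\rrr_j$ consist of the functions $n_j^{-1}\sum_{r=1}^{n_j}u_r$ on $T$, with $u_r\ge0$, for which there is a rapidly increasing sequence $(w_r,N_r)_{r=1}^{n_j}$ such that
\[
\sum_{d(g(t))=n}u_r(t)\le w_r(n)\ \text{ for all }n,\qquad\supp u_r\subset\{t:\kappa(t)\ge j,\ n_{\kappa(t)}\le N_r\}.
\]
These sets satisfy the hypothesis of Lemma \ref{split}. Indeed, let $u\in\rrr_j$ and $u'\in\rrr_{j'}$ with $j<j'$. Then $\min(u,u')$ is supported in $\{\kappa\ge j'\}$. On that set only the summands whose parameter $N_r$ is at least $n_{j'}$ can be non-zero. Sum over each depth and apply Lemma \ref{overlap} with $n=n_j$ and $m=n_{j'}$.

Let $\rho_0,\rho_1$ be the resulting seminorms on $c_{00}(T)$, and define
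\[
|x|_i=\sup\{\rho_i(\hat x1_b):b\subset T\text{ a chain}\}\le\|x\|_p\qquad(i=0,1).
\]
Let $Y_i$ be the completion of $c_{00}(\Gamma)$ modulo the null space of $|\cdot|_i$, and let $Y=Y_0\oplus_1Y_1$. Let $A_i:\ell_p(\Gamma)\to Y$ be the natural map into the summand $Y_i$. By Lemma \ref{split}(i),
\begin{equation}\label{lower}
\|(A_0+A_1)x\|\ge\tfrac12\|x\|_p\quad\text{if $\supp x\subset g(b)$ for a chain $b$}.
\end{equation}
The unit vectors along the branches of $T$ therefore show that $\NP_p(A_0+A_1)>o(T)$.

\subsection{Upper estimates}

Let $\ddd$ be the tree of finite sequences in $c_{00}(\Gamma)$ that are $1$-dominated by the $\ell_p$ basis. Unless stated otherwise, largeness refers to $\ddd$. Perturbing the $n$th term of each sequence by less than $2^{-n}\ee$ and rescaling shows that $o(T_p(A_i,K))\le o(\ddd\cap T_p(A_i,2K))$. Consequently,
\begin{equation}\label{criterion}
\text{if $\{x:|x|_i\le\ee\}$ is $\omega^\xi$-large for every $\ee>0$, then $A_i\in\fNP_p^\xi$.}
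\end{equation}

\begin{lemma}\label{layers}
Let $\eta\ge1$ and $o(W)\le\omega^\eta h$. To each finite $F\subset T$ one can assign a set $W[F]$ of order less than $\omega^\eta$ so that the following holds. If $y_1,\dots,y_m\in c_{00}(\Gamma)$ have norm at most $1$, $F_r=\bigcup_{s<r}\supp\hat y_s$, and $\br{y_r}_{W[F_r]}\le1/m$ for each $r$, then $\br{\sum_ry_r}_W\le2h$.
\end{lemma}

\begin{proof}
Partition $W$ into sets $W^1,\dots,W^h$ of order at most $\omega^\eta$. Let $W[F]$ be the union over $a$ of the sets of nodes of $W^a$ comparable with a node of $F\cap W^a$. Its order is less than $\omega^\eta$ by (O1) and (O3). On a chain $b\subset W^a$, the first $\hat y_r$ whose support meets $b$ has norm at most $1$. Each later one has norm at most $1/m$, because then $b\subset W[F_r]$.
\end{proof}

\begin{lemma}\label{exhaust}
Let $\eta\ge1$, $o(W)<\omega^\eta$ and $\delta>0$. There is $\gamma<\omega^\eta$ such that $\{y:\br{y}_W\le\delta\}$ is $\gamma$-large. If $\eta\ge2$, a single $\gamma<\omega^\eta$ serves for all the sets $W\cup T_{\le D}$, $D\ge0$.
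\end{lemma}

\begin{proof}
If $\eta=1$, then $\br{y}_W\le o(W)\|y\|_\infty$. So it suffices to show that each $(x_i)_{i=1}^n\in\ddd$ has a combination $y$ with $\|y\|_\infty\le n^{-1/p}$. We use an argument of Milman \cite{M}. If the $x_i$ are linearly dependent, take $y=0$. Otherwise, an extreme point of the unit ball of $([x_i],\|\cdot\|_\infty)$ has at least $n$ coordinates of modulus one, and a multiple of it will do.

Let $\eta\ge2$. Then $o(W)\le\omega^{\eta'}h$ for some $1\le\eta'<\eta$ and $h\in\nn$. Choose $m$ with $(2h+1)m^{-1/p}\le\delta$, and put $\gamma=\omega^{\eta'}m$. By induction and Lemma \ref{block}, a tree of order greater than $\gamma$ has a block $(y_r)_{r=1}^m$ with $\br{y_r}_{W[F_r]\cup T_{\le D}}\le1/m$. Here $W[F_r]$ comes from Lemma \ref{layers} for $\eta'$. Then $y=m^{-1/p}\sum y_r$ satisfies $\br{y}_{W\cup T_{\le D}}\le(2h+1)m^{-1/p}$.
\end{proof}

Call $x\in c_{00}(\Gamma)$ \emph{$(N,D)$-good} if there is an $N$-good probability vector $w$, supported in $(D,\infty)$, with $\sum_{d(\nu)=n}|x(\nu)|^p\le w(n)$ for all $n$. A sequence $(y_s)$ is \emph{successive beyond $D$} if the sets $d(\supp y_s)$ are successive subsets of $(D,\infty)$; empty sets are allowed. By Lemma \ref{good}, any $M(N)$ vectors of norm at most $1$ that are successive beyond $D$ have an $(N,D)$-good combination. (If one of them is zero, use it. Otherwise apply the lemma to their normalized distributions of mass by depth.)

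For finite $F\subset T$, let $V(F)$ be the set of nodes comparable with a node of $F$, and put $V_k(F)=V(F)\cap\{\kappa>k\}$. We say that the frame has \emph{property $P(\eta)$} if, whenever $F\subset T$ is finite, $o(W)<\omega^\eta$, $N\ge1$, $D\ge0$ and $\delta>0$, the following set is $\omega^\eta$-large: the set of $z$ for which there are $k\in\nn$ and a $(\max\{N,n_k\},D)$-good vector $z'$ with
\begin{equation}\label{P}
\br{z}_W\le\delta,\qquad\br{z-z'}_T\le\delta,\qquad\br{z'}_{V_k(F)}\le\delta.
\end{equation}

\begin{proposition}\label{kill}
Let $\eta\ge1$ and $j\equiv i\pmod2$. Suppose the frame has $P(\eta)$, and $U=\{\kappa<j\}$ has order at most $\omega^\eta j$. Then $\{x:|x|_i\le2^{1-j}\}$ is $\omega^\eta n_j$-large. The same holds if largeness, in both hypothesis and conclusion, refers to a subtree of $\ddd$ closed under blocks.
\end{proposition}

\begin{proof}
In a tree of order greater than $\omega^\eta n_j$, choose a block $(z_r)_{r=1}^{n_j}$ recursively. At step $r$ apply $P(\eta)$ with
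\[
F=F_r=\bigcup_{s<r}\supp\hat z_s,\qquad W=U[F_r],\qquad D=\max\supp w_{r-1},\qquad N=2^D,\qquad\delta=\frac1{n_j},
\]
where $D=0$ for $r=1$. This gives $z_r$, $z_r'$, $k_r$, and an $N_r$-good vector $w_r$ witnessing the goodness of $z_r'$, with $N_r=\max\{N,n_{k_r}\}$. The sequence $(w_r,N_r)$ is rapidly increasing. Put $x=n_j^{-1/p}\sum z_r$. By Lemma \ref{layers}, $\br{x}_U\le2jn_j^{-1/p}$.

Let $b$ be a chain that meets the support of some $\hat z_r$, and let $r_0$ be the first such $r$. For $r>r_0$ we have $b\subset V(F_r)$. Let $x_r$ be the restriction of $\hat z_r'$ to $b\cap\{j\le\kappa\le k_r\}$ for $r>r_0$, and let $x_r=0$ for $r\le r_0$. By \eqref{P}, $\|\hat z_r1_{b\setminus U}-x_r\|_p\le2/n_j$ for $r>r_0$. This norm is at most $1$ for $r=r_0$, and it is zero for $r<r_0$. The $x_r$ are disjointly supported, and $|n_j^{-1/p}\sum x_r|^p\in\rrr_j$. Lemma \ref{split} and \eqref{growth} now give
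\[
\rho_i(\hat x1_b)\le2^{-j}+(2j+3)n_j^{-1/p}\le2^{1-j}.\qedhere
\]
\end{proof}

\subsection{Labels constant on chains}

\begin{proposition}\label{constant}
Suppose $\kappa$ is constant on chains, and let $\xi\ge3$. Assume either that $\xi=\eta+1$ and $o(\{\kappa=k\})\le\omega^\eta k$ for all $k$, or that $\xi$ is a limit and $o(\{\kappa=k\})<\omega^\xi$ for all $k$. Then $A_0,A_1\in\fNP_p^\xi$.
\end{proposition}

\begin{proof}
We first check $P(\eta)$ for every $\eta\ge2$. Choose $k$ with $V_k(F)=\varnothing$, and put $M=M(\max\{N,n_k\})$. Take $\gamma<\omega^\eta$ from the last part of Lemma \ref{exhaust}, with accuracy $\delta/M$. Since $\gamma M<\omega^\eta$, any tree of order greater than $\omega^\eta$ has a block $(y_s)_{s=1}^M$ with
\[
\br{y_s}_{W\cup T_{\le D_{s-1}}}\le\delta/M.
\]
Here $D_s$ is the maximum of $D$ and the values of $d$ on the supports of $y_1,\dots,y_s$. The vectors $y_s'=y_s1_{\{d>D_{s-1}\}}$ are successive beyond $D$, so they have a $(\max\{N,n_k\},D)$-good combination $z'=\sum a_sy_s'$. Then $z=\sum a_sy_s$ satisfies \eqref{P}.

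Nodes with different labels are incomparable. So for each $j$ there is $2\le\eta<\xi$ with $o(\{\kappa<j\})\le\omega^\eta j$. Since $\omega^\eta n_j<\omega^\xi$, Proposition \ref{kill} and \eqref{criterion} finish the proof.
\end{proof}

Let $B_\alpha$ be the $B$-tree of non-empty, strictly decreasing finite sequences of ordinals less than $\alpha$. Its order is $\alpha$.

\begin{proof}[Proof of Theorem \ref{counter}(i)]
Put $\alpha_k=\omega^\eta k$ if $\xi=\eta+1$. If $\xi$ is a limit, put $\alpha_k=\omega^{\xi_k}$, where $\xi_k\uparrow\xi$. Let $T$ be the totally incomparable union of copies of the $B_{\alpha_k}$, with label $k$ on the $k$th copy. Then $o(T)=\omega^\xi$, so $A_0+A_1\notin\fNP_p^\xi$. Proposition \ref{constant} gives $A_0,A_1\in\fNP_p^\xi$.
\end{proof}

\subsection{Labels increasing along chains}

\begin{proof}[Proof of Theorem \ref{counter}(ii)]
Let $\Gamma=T=B_{\omega^{\eta+\beta}}$ and $S=B_{\omega^\beta}$. Write each term of $t\in T$ as $\omega^\eta\alpha'+\alpha''$ with $\alpha''<\omega^\eta$. Let $\pi(t)\in S$ be the sequence of the quotients $\alpha'$, with repetitions deleted. The map $\pi$ sends chains to chains. Define $\kappa(t)=|\pi(t)|$.

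On each set $\{\kappa=k\}$, the remainder $\alpha''$ of the last term is strictly decreasing. So (O1) gives $o(\{\kappa<j\})\le\omega^\eta j$. We also have $\NP_p(A_0+A_1)>o(T)=\omega^{\eta+\beta}$. By Proposition \ref{kill} and \eqref{criterion}, it remains to prove $P(\eta)$. Fix $F,W,N,D,\delta$ as in that property, and a tree $\xxx\subset\ddd$ of order greater than $\omega^\eta$. Write $V_k=V_k(F)$ and $M_k=M(\max\{N,n_k\})$.

\smallskip
\emph{Step 1: reduction to successive vectors.} Since $\eta$ is a limit, $o(W)<\omega^\gamma$ for some $1\le\gamma<\eta$. Since $\eta=\beta\tau$ and $\beta$ is a power of $\omega$, we have $\gamma+\beta\le\eta$. By Lemmas \ref{block} and \ref{exhaust}, there is a tree of order greater than $\omega^\beta$ consisting of blocks $(y_n)$ of members of $\xxx$ with
\[
\br{y_n}_{W\cup T_{\le D_{n-1}}}\le2^{-n}\delta,
\]
where $D_n$ is defined as in the proof of Proposition \ref{constant}. Replace each $y_n$ by $y_n1_{\{d>D_{n-1}\}}$, and let $\ddd'$ be the tree of all blocks of the resulting sequences. Then $o(\ddd')>\omega^\beta$, and the members of $\ddd'$ are successive beyond $D$. For each combination $z'$ of a member of $\ddd'$, the same coefficients give a combination $z$ of a member of $\xxx$ with $\br{z}_W\le\delta$ and $\br{z-z'}_T\le\delta$.

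For disjointly supported vectors, $\br{\sum a_sy_s}_{V_k}^p\le\sum|a_s|^p\br{y_s}_{V_k}^p$. It therefore suffices to find $k$ and a member of $\ddd'$ of length $M_k$ all of whose terms satisfy $\br{y}_{V_k}\le\delta$. Assume there is none, that is,
\begin{equation}\label{bad}
\text{for every $k$, each member of $\ddd'$ of length $M_k$ has a term $y$ with $\br{y}_{V_k}>\delta$.}
\end{equation}

\emph{Step 2: increasing the mass.} By (O3) there is $1\le\beta'<\beta$ with $o(\pi(V(F)))<\omega^{\beta'}$. We claim that for each integer $l\ge0$ there is $\gamma_l<\beta$ such that
\[
Q_{l,k}=\{y:\|y1_{V_k}\|_p^p\ge l\delta^p/2\}
\]
is $\omega^{\gamma_l}$-large for $\ddd'$, for every $k$. This is impossible for $l>2\delta^{-p}$, because $o(\ddd')>\omega^\beta$ and all combinations have norm at most $1$. So the claim finishes the proof.

Take $\gamma_0=0$. Suppose the claim holds for $l$, and fix $k$. Let $Q'$ be the set of vectors $y$ that have a restriction $v$ with
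\[
\supp v\subset V_k,\qquad\|v\|_p^p\ge l\delta^p/2,\qquad\br{v}_T^p\le\delta^p/2.
\]
We show that $Q'$ is $\omega^{\gamma_l+\beta'}$-large for $\ddd'$. By Lemma \ref{block}, a subtree of $\ddd'$ of order greater than $\omega^{\gamma_l+\beta'}$ yields a tree of blocks $(y_n)$, of order greater than $\omega^{\beta'}$, with $y_n\in Q_{l,k_{n-1}}$. Here $k_n$ is the maximum of $k$ and the labels on the supports of $y_1,\dots,y_n$. Put $v_n=y_n1_{V_{k_{n-1}}}$, and define $\tilde v_n\in c_{00}(S)$ by $\tilde v_n(s)=\|v_n1_{\pi^{-1}(s)}\|_p$.

The vector $\tilde v_n$ is supported on nodes of $\pi(V(F))$ with length in $(k_{n-1},k_n]$. Hence the $\tilde v_n$ are disjointly supported, and they have norm at most $1$. The sequences $(\tilde v_n)$ form a tree of order greater than $\omega^{\beta'}$. Apply Lemma \ref{exhaust} with $S$ in place of both $\Gamma$ and $T$. We obtain a sequence $(y_n)$ and scalars with $\|a\|_p=1$ and $\br{\sum a_n\tilde v_n}_S^p\le\delta^p/2$. Since $\pi$ sends chains to chains, $v=\sum a_nv_n$ satisfies $\br{v}_T^p\le\delta^p/2$. The $y_n$ are disjointly supported, so $v$ is a restriction of $\sum a_ny_n$, and $\|v\|_p^p\ge l\delta^p/2$. Thus $\sum a_ny_n\in Q'$.

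Put $\gamma_{l+1}=\gamma_l+\beta'+1<\beta$. A subtree of $\ddd'$ of order greater than $\omega^{\gamma_{l+1}}$ has a block of length $M_k$ with all terms in $Q'$. By \eqref{bad}, one term $y$ has $\|y1_b\|_p>\delta$ for some chain $b\subset V_k$. If $v$ is its restriction as above, then
\[
\|y1_{V_k}\|_p^p\ge\|v\|_p^p+\|y1_b\|_p^p-\|v1_b\|_p^p\ge(l+1)\delta^p/2.
\]
Hence $y\in Q_{l+1,k}$, and the claim is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
The cases $\xi=1,2$ are Propositions \ref{known} and \ref{two}. Suppose $\xi$ is a power of $\omega$ of uncountable cofinality. The index of an operator in the class is a supremum of countably many successor ordinals below $\omega^\xi$, so it is less than $\omega^\xi$. The ordinals below $\omega^\xi$ are closed under multiplication, and Proposition \ref{known}(iii) shows that the class is an ideal. This case is implicit in \cite{BCFW}.

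Let $\xi$ be any other positive ordinal. If $\xi$ is a successor or has countable cofinality, Theorem \ref{counter}(i) shows that $\fNP_p^\xi$ is not an ideal. Otherwise $\xi$ is a limit that is not a power of $\omega$. Its Cantor normal form gives $\xi=\eta+\beta$, with $\eta$ and $\beta$ as in Theorem \ref{counter}(ii). Since $\eta+1<\xi$, again $\fNP_p^\xi$ is not an ideal.

Finally, if the domain of $A$ is a Hilbert space, the Gram--Schmidt process maps $SS(A,K)$ into $T_2(A,K)$, preserving lengths and initial segments. Thus $\bSS(A)=\NP_2(A)$, and the examples with $p=2$ serve for $\fSS^\xi$.
\end{proof}

\begin{corollary}\label{sharp}
Let $1<p<\infty$.
\begin{enumerate}[(i)]
\item For each $\zeta>0$ there are operators $A,B$ with $\NP_p(A),\NP_p(B)\le\omega^{\omega^\zeta+1}$ and $\NP_p(A+B)=\NP_p(A)\NP_p(B)=\omega^{\omega^\zeta\cdot2+1}$.
\item For a limit ordinal $\xi$, the class $\bigcup_{\zeta<\xi}\fNP_p^\zeta$ is an ideal if and only if $\xi$ is a power of $\omega$.
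\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $\eta=\beta=\omega^\zeta$ in Theorem \ref{counter}(ii). By Proposition \ref{known},
\[
\omega^{\beta\cdot2+1}\le\NP_p(A_0+A_1)\le\NP_p(A_0)\NP_p(A_1)\le\omega^{\beta+1}\omega^{\beta+1}=\omega^{\beta\cdot2+1}.
\]
In (ii), sufficiency is \cite[Theorem 3.7]{BCFW}, and necessity follows from Theorem \ref{counter}(ii).
\end{proof}

\section{Sequential indices}\label{seq}

\begin{theorem}\label{sequential}
For $1<p<\infty$ and $0<\xi<\omega_1$, there are a Banach space $Y$ and operators $A_0,A_1:\ell_p\to Y$ in $\fSM_p^\xi\cap\sss\sss_\xi$ whose sum lies in neither class. Consequently $\sss\sss_\xi$ is not an ideal, and among $1\le p\le\infty$ the class $\fSM_p^\xi$ is an ideal exactly for $p=1$ and $p=\infty$.
\end{theorem}

The positive cases are \cite[Theorem 4.3]{BCFW}, and the failure of the ideal property for $\sss\sss_1$ is due to Odell and Teixeira \cite{OT}.

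\begin{proof}
We construct $A_0,A_1$ so that $\|(A_0+A_1)x\|\ge\frac12\|x\|_p$ whenever $\supp x\in\sss_\xi$. The unit vector basis then shows that the sum lies in neither class. We also show that for $i=0,1$, every block sequence $(y_n)$ in the unit ball of $\ell_p$, and every $\ee>0$,
\begin{equation}\label{goal}
\text{there are $E\in\sss_\xi$ and $x\in\co_p((y_n)_{n\in E})$ with $\|A_ix\|\le\ee$.}
\end{equation}
In $\ell_p$, both $\ell_p^\xi$ spreading models and normalized basic sequences are weakly null. They therefore have subsequences that are small perturbations of seminormalized block sequences. Since $\sss_\xi$ is spreading, \eqref{goal} implies $A_i\in\fSM_p^\xi\cap\sss\sss_\xi$.

For $\xi\ge2$ use the frame
\[
\Gamma=\nn,\qquad d(n)=n,\qquad T=\sss_\xi\setminus\{\varnothing\},\qquad g(E)=\max E,\qquad\kappa(E)=\min E.
\]
The lower estimate is \eqref{lower}, and $\kappa$ is constant on chains. If $\xi=\eta+1$, each member of $\{\kappa=k\}$ is a union of at most $k$ successive members of $\sss_\eta$, so $o(\{\kappa=k\})\le\omega^\eta k$. If $\xi$ is a limit, $\{\kappa=k\}$ lies in a finite union of Schreier families of smaller order. The sequences $(y_n)_{n\in E}$, $E\in\sss_\xi$, form a tree of order greater than $\omega^\xi$. So for $\xi\ge3$, Proposition \ref{constant} gives \eqref{goal}.

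For $\xi=2$, let $\ddd'\subset\ddd$ consist of the sequences with successive supports. We check $P(1)$ for $\ddd'$. Choose $k$ with $V_k(F)=\varnothing$, and put $M=M(\max\{N,n_k\})$. The set $W\cup T_{\le D}$ has finite order. By Lemma \ref{exhaust}, every sufficiently long member of $\ddd'$ has a block $(x_s)_{s=1}^M$ with $\br{x_s}_{W\cup T_{\le D}}\le\delta/M$. The vectors $x_s1_{(D,\infty)}$ are successive beyond $D$. A good combination $z'$ of them, and the corresponding combination $z$ of the $x_s$, satisfy \eqref{P}. Proposition \ref{kill} with $\eta=1$ now gives \eqref{goal}.

Finally, let $\xi=1$. Apply Lemma \ref{split} on $\Omega=\nn$, taking for $\rrr_j$ the functions $0\le u\le1/n_j$ with at most $n_j$ non-zero values. Define $A_i$ as before from the seminorms $|x|_i=\sup_{E\in\sss_1}\rho_i(x1_E)$. The lower estimate is clear.

To prove \eqref{goal}, pass to a subsequence along which the decreasing rearrangements of $|y_n|$ converge pointwise to some $y\in\ell_p$. Choose $L$ with $\|y1_{(L,\infty)}\|_p<\ee/3$. Write $y_n=y_n'+y_n''$, where $y_n'$ retains $L$ coordinates of largest modulus. For each $k$, all sufficiently large $n$ satisfy $\|y_n''1_E\|_p<\ee/3$ whenever $|E|\le k$. Choose $j\equiv i$ with $L2^{-j}<\ee/3$ and $n_j^{-1/p}<\ee/3$. Then choose indices $n_j\le m_1<\dots<m_{n_j}$ in the subsequence so that, for $r>1$,
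\[
\|y_{m_r}''1_E\|_p<\ee/3\quad\text{whenever }|E|\le\max\supp y_{m_{r-1}}.
\]
The vector $x'=n_j^{-1/p}\sum y_{m_r}'$ is a sum of $L$ vectors whose moduli have $p$th powers in $\rrr_j$. Hence $|x'|_i<\ee/3$. Put $x''=n_j^{-1/p}\sum y_{m_r}''$. If $E\in\sss_1$, the displayed estimate applies to every $r$ after the first one for which $E$ meets $\supp y_{m_r}$. Thus $\|x''1_E\|_p\le n_j^{-1/p}+\ee/3$, and $|x'+x''|_i\le\ee$. Since $\{m_1,\dots,m_{n_j}\}\in\sss_1$, this proves \eqref{goal}.
\end{proof}

\section{Open questions and discussion}

Theorems \ref{main} and \ref{sequential} answer parts (i), (ii) and (iv) of \cite[Question 9.1]{BCFW}. We have not treated part (iii), which concerns arbitrary bases, or the weak compactness index of \cite[Question 9.3]{BCFW}; for the latter topic see \cite{C2}.

Corollary \ref{sharp} shows that the product estimate cannot be improved in general, while Proposition \ref{two} shows that it is not attained at every pair of indices.

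\begin{question}
For $1<p<\infty$ and given ordinals $\xi,\zeta$, what is the supremum of $\NP_p(A+B)$ over $A\in\fNP_p^\xi$ and $B\in\fNP_p^\zeta$?
\end{question}

The operators of Section \ref{examples} are not projections, so they leave open the corresponding problem for spaces.

\begin{question}
For $1<p<\infty$, can $\mathbf I_p(X\oplus Y)$ exceed $\max\{\mathbf I_p(X),\mathbf I_p(Y)\}$ for infinite dimensional $X$ and $Y$?
\end{question}

\end{document}
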